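# High-rate locally correctable codes from one zero digit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kopparty and Sudan proved that lifted Reed–Solomon codes of length $N$ can have rate $1-\varepsilon$ while being locally correctable from a constant fraction of errors with $N^\delta$ queries. We give a one-page proof. A parity check of the lifted code is a sum over $\mathbb F_q$. For almost every monomial, a Frobenius power of each check is the sum of a polynomial of degree less than $q-1$, and is therefore zero. The proof uses no binomial expansion, Lucas' theorem, structure theory of affine-invariant codes, derivatives or expanders.

## 1. The theorem and earlier proofs

A code $C\subseteq\mathbb F_q^N$ is *$(Q,\tau)$-locally correctable* if some randomized algorithm has the following property. Given a coordinate $a$ and access to a word that differs from a codeword $f$ in at most $\tau N$ places, it reads at most $Q$ symbols and outputs $f(a)$ with probability at least $2/3$.

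The main result of Guo, Kopparty and Sudan is the following.

**Theorem 1** ([GKS, Theorem 1.5]). *For all $\varepsilon,\delta>0$ there is $\tau>0$ such that, for infinitely many $N$, there is an $(N^\delta,\tau)$-locally correctable linear code of length $N$ and dimension at least $(1-\varepsilon)N$ over $\mathbb F_q$, where $q=N^{1/\lceil 1/\delta\rceil}$.*

Their code is the *lifted Reed–Solomon code*. It consists of all functions $\mathbb F_q^m\to\mathbb F_q$ whose restriction to every line agrees with a polynomial of degree less than $q-r$. The difficulty is to show that its rate is close to $1$ when $r/q$ is a small constant.

### Earlier proofs

**Lifted codes.** The proof in [GKS] goes through the theory of degree sets of affine-invariant codes. Their introductory example shows that most of this theory can be bypassed. What remains is the shortest earlier proof that I know:

1. Expand the restriction of a monomial to a line by the binomial theorem.
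2. Use Lucas' theorem to describe the surviving terms by a digitwise partial order.
3. Reduce their exponents modulo $T^q-T$.
4. Show, by rotating digits and bounding carries, that a common block of zeros in the original exponents forces a zero bit in every reduced exponent.
5. Count the monomials that have such a block.

Later analyses of lifted codes also use the Lucas criterion [FGW, LN, HPPVY]. The sharpest is that of Holzbaur et al. [HPPVY], who express the exact exponent of the redundancy through an eigenvalue of an explicit matrix. Work from 2026 still quotes the rate bound of [GKS] (for example, [M, Lemma 2.7]).

**Other codes.** The first codes with this rate and locality were the multiplicity codes of Kopparty, Saraf and Yekhanin [KSY]. Their analysis uses Hasse derivatives, zeros counted with multiplicity, and interpolation from several lines. A further step is needed to reduce the alphabet. Hemenway, Ostrovsky and Wootters [HOW] combine expander graphs with finite-geometry or multiplicity inner codes. Kopparty, Meir, Ron-Zewi and Saraf [KMRS] reach $N^{o(1)}$ queries by amplifying the distance of multiplicity codes.

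### What is new

The contribution is the proof of the rate bound. Steps 1–4 are replaced by Lemma 2 below, which applies Frobenius to *the value of a parity check*. We never determine which terms occur in the restriction of a monomial.

The code and the count in step 5 are from [GKS], who also rotate digits in step 4. Taking Frobenius conjugates of parity checks is classical for cyclic and finite-geometry codes; see [KLP]. The decoder is the standard line decoder [GLRSW].

Section 2 is the complete proof of Theorem 1. Section 3 is optional. It shows that the same argument covers all the field sizes in [GKS], improves their explicit value of $\tau$, and gives their bound on Nikodym sets.

## 2. The proof

We use the convention $0^0=1$ and two textbook facts.

* A polynomial of degree less than $q-1$ sums to zero over $\mathbb F_q$. Indeed, $\sum_t 1=q=0$. For $0<n<q-1$, the substitution $t\mapsto ct$ with $c\ne0$ and $c^n\ne1$ shows that $\sum_t t^n=0$.
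* The $q^m$ monomials $x_1^{e_1}\cdots x_m^{e_m}$ with $0\le e_j<q$ are linearly independent as functions on $\mathbb F_q^m$.

Fix $m\ge1$, a prime power $B>m$, and integers $s\ge k\ge1$. Put
$$q=B^s,\qquad r=q/B^k .$$
Write each integer in $[0,q)$ with exactly $s$ digits in base $B$.

**Lemma 2.** *Let $\ell_0,\dots,\ell_m\in\mathbb F_q[t]$ have degree at most $1$. If $e_0,\dots,e_m\in[0,q)$ all have the digit $0$ in some common position, then*
$$S=\sum_{t\in\mathbb F_q}\ell_0(t)^{e_0}\cdots\ell_m(t)^{e_m}=0 .$$

*Proof.* The map $z\mapsto z^B$ is additive on $\mathbb F_q$. It also rotates the digits of an exponent one place to the left: if $e=c\,q/B+u$ has leading digit $c$, then $(z^e)^B=z^{cq+uB}=z^{uB+c}$. So, after replacing $S$ by a suitable power $S^{B^j}$, we may assume that the common zero is the leading digit. The summand then has degree at most $(m+1)(q/B-1)\le q-B<q-1$, and the sum vanishes. ∎

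**The code.** Let $C$ be the space of functions $f:\mathbb F_q^m\to\mathbb F_q$ such that
$$\sum_{t\in\mathbb F_q}t^i f(a+tv)=0\qquad\text{for all }a,v\in\mathbb F_q^m\text{ and }0\le i<r. \tag{1}$$
Its length is $N=q^m$.

**Rate.** The first $k$ digits of every $i<r$ are zero. By Lemma 2 with $\ell_0=t$ and $e_0=i$, the monomial $x_1^{e_1}\cdots x_m^{e_m}$ therefore lies in $C$ whenever $e_1,\dots,e_m$ have a common zero in one of the first $k$ positions. For uniformly random exponents, each position is a common zero with probability $B^{-m}$, independently of the other positions. Hence
$$\dim C\ \ge\ \bigl(1-(1-B^{-m})^k\bigr)N. \tag{2}$$

**Local correction.** Let $R$ be the space of functions $g:\mathbb F_q\to\mathbb F_q$ with $\sum_t t^ig(t)=0$ for $0\le i<r$. Any $r$ columns of this linear system form an invertible Vandermonde matrix. So distinct members of $R$ differ at more than $r$ points, and hence at $r$ or more nonzero points.

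Suppose that $w$ differs from $f\in C$ on at most a fraction $\tau=r/(6q)$ of the points. To recover $f(a)$, choose $v\in\mathbb F_q^m$ uniformly and read $w(a+tv)$ for all $t\ne0$. Find a $g\in R$ that disagrees with the fewest of these values, and output $g(0)$.

By (1), the function $t\mapsto f(a+tv)$ lies in $R$. So the output is correct if fewer than $r/2$ of the values read are wrong. Each queried point is uniformly distributed, so the expected number of wrong values is at most $\tau(q-1)<r/6$. By Markov's inequality, the failure probability is less than $1/3$. Thus $C$ is $(q-1,\,B^{-k}/6)$-locally correctable.

**Parameters.** We may assume $\varepsilon<1$. Take $m=\lceil1/\delta\rceil$, a power of two $B>m$, and $k=\lceil B^m\ln(1/\varepsilon)\rceil$. For every $s\ge k$, the code has rate at least $1-\varepsilon$ by (2), and the decoder makes fewer than $q=N^{1/m}\le N^\delta$ queries. The tolerated error fraction $\tau=B^{-k}/6$ does not depend on $s$. This proves Theorem 1. ∎

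**Remark (the code is the lifted Reed–Solomon code).** By the first textbook fact, $R$ contains every polynomial of degree less than $q-r$. Since $\dim R=q-r$, it contains nothing else. So $R$ is the Reed–Solomon code and $C$ is its lift. In particular, $C$ is affine-invariant. The search for $g$ can be replaced by any Reed–Solomon unique decoder, which takes time $\operatorname{poly}(q)$.

**Example.** Take $m=2$, $B=3$, $q=81$ and $r=9$. Apply the check $i=7$ to $x_1^{62}x_2^{32}$. In base $3$ the three exponents are $0021$, $2022$ and $1012$, and their sum is $101$. Cubing the check turns them into $0210$, $0222$ and $0121$, whose sum is $63<80$. So the check vanishes.

## 3. Further consequences of the same argument

The field size need not be a power of $B$, and the digits need only be small. Since nothing is expanded, lines can also be replaced by curves.

**Proposition 3.** *Let $p$ be prime, and let $m,n,h,k,D$ be positive integers with $hk\le n$. Put $q=p^n$, $B=p^h$ and $r=q/B^k$. Let $C_D$ be the space of functions $f:\mathbb F_q^m\to\mathbb F_q$ such that*
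$$\sum_{t\in\mathbb F_q} t^i f(\gamma_1(t),\dots,\gamma_m(t))=0$$
*for all $0\le i<r$ and all $\gamma_1,\dots,\gamma_m\in\mathbb F_q[t]$ of degree at most $D$. Then*
$$\operatorname{codim}C_D\le(1-\rho)^kq^m,\qquad\text{where }\ \rho=B^{-m}\binom{\lfloor (B-1)/D\rfloor}{m}.$$

*Proof.* Write exponents with $n$ digits in base $p$. Cut the leading $hk$ digits into $k$ blocks of length $h$, and read each block as an integer in $[0,B)$. Given a monomial, call a block position *light* if the values $c_1,\dots,c_m$ of its exponents there satisfy
$$D\sum_{j=1}^m(c_j+1)\le B-1 .$$
There are $\binom{\lfloor (B-1)/D\rfloor}{m}$ such tuples. So, for a random monomial, the $k$ positions are light independently, each with probability $\rho$.

It remains to show that a monomial with a light position passes every check. As in Lemma 2, raising a check to the power $B$ rotates all its exponents $h$ places to the left. Rotate the light position to the front. The exponent $i$ is zero in that position, so the summand now has degree at most
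$$\Bigl(\frac qB-1\Bigr)+D\sum_{j=1}^m\Bigl((c_j+1)\frac qB-1\Bigr)\ \le\ q-1-Dm\ <\ q-1 .$$
The sum therefore vanishes. ∎

For $D=1$ this is the lifted Reed–Solomon code, and the decoder of Section 2 applies unchanged. Lifts along plane curves of higher degree were studied by Lavauzelle and Nardi [LN].

**The constants.** Take $D=1$, $p=2$ and $h=1+\lceil\log_2m\rceil$. Then $\rho\ge2^{-hm}$, and Proposition 3 gives the estimate in [GKS, Section 3.4] for every sufficiently large power of two $q$. For $m\ge2$ and $\varepsilon\le1/2$, their resulting error tolerance is $\tau=\varepsilon^{\Theta(h2^{hm})}$, where $2^{hm}\ge(2m)^m$.

Now let $B$ instead be the least power of two with $B\ge m(m+1)$. Then
$$\rho=\frac1{m!}\prod_{j=1}^m\Bigl(1-\frac jB\Bigr)\ \ge\ \frac1{m!}\Bigl(1-\frac{m(m+1)}{2B}\Bigr)\ \ge\ \frac1{2\,m!}.$$
So $k=\lceil2\,m!\ln(1/\varepsilon)\rceil$ suffices, and Theorem 1 holds with the larger value
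$$\tau=\varepsilon^{O(m!\log m)} .$$
This is an explicit bound. It does not improve on the exact eigenvalue description in [HPPVY].

**Nikodym sets.** A set $A\subseteq\mathbb F_q^m$ is a *Nikodym set* if every point $a$ lies on a line $L$ with $L\setminus\{a\}\subseteq A$.

**Corollary 4** ([GKS, Theorem 1.6]). *For every prime $p$ and every $m\ge1$ there is $\eta>0$ such that, for every power $q$ of $p$, every Nikodym set in $\mathbb F_q^m$ has at least $q^m-q^{(1-\eta)m}$ points.*

*Proof.* Let $P$ be the space of functions $\mathbb F_q^m\to\mathbb F_q$ that sum to zero on every line. A member of $P$ is determined by its values on a Nikodym set $A$, so $|A|\ge\dim P$.

Let $B=p^h$ be the least power of $p$ exceeding $m$, and write $q=p^n$. Suppose first that $n\ge h$. Since $C_1\subseteq P$, Proposition 3 with $k=\lfloor n/h\rfloor\ge n/(2h)$ gives
$$\operatorname{codim}P\le(1-B^{-m})^{n/(2h)}q^m=q^{(1-\eta)m},\qquad \eta=\frac{-\ln(1-B^{-m})}{2m\ln B}.$$
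For the finitely many fields with $n<h$, use $|A|\ge1$ and decrease $\eta$ if necessary. ∎
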